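# $O(n+k^2)$ Tetrahedra Do Not Suffice Between $k$ Convex Polytopes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many tetrahedra are needed to fill the space between $k$ disjoint convex polytopes in $\mathbb R^3$ with $n$ vertices in total.

1. There are instances with $n=O(k^2)$ that require $\Omega(k^2\log k)$ tetrahedra, even if Steiner points are allowed and the tetrahedra may overlap. This gives a negative answer to the question, listed in the *Handbook of Discrete and Computational Geometry*, of whether $O(n+k^2)$ tetrahedra always suffice. The previous lower bound was $\Omega(n+k^2)$.
2. If the polytopes are vertical prisms whose bases lie at $m$ distinct heights, the space can be dissected into $O(n+km\log m)$ tetrahedra. This is tight whenever $2\le m\le k$ and $n\ge km$. In particular, the worst case for vertical prisms is $\Theta(n+k^2\log k)$ when $n\ge k^2$.
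3. For arbitrary convex polytopes, there is a dissection into $O(n+k^3\log k)$ tetrahedra. Earlier methods give $O(n+k^4)$.

The upper bound for prisms places whole color classes in random order, as in colored randomized incremental construction. The resulting harmonic factor turns out to be unavoidable in any triangulation.

## 1 Introduction

Dividing a polyhedral region into few tetrahedra is a basic problem in computational geometry and mesh generation; see the surveys [3, 4]. We consider $k$ pairwise disjoint convex polytopes with $n$ vertices in total, lying in the interior of an axis-parallel box. The *free space* is the box minus the interiors of the polytopes. A finite family of tetrahedra whose union is the free space is called

- a *cover*, if no further condition is imposed;
- a *dissection*, if the tetrahedra have disjoint interiors;
- a *triangulation*, if they form a simplicial complex.

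Steiner points are allowed throughout. Our lower bound holds for covers, and hence for all three notions. Our upper bounds are for dissections.

### 1.1 A lower bound

Every polyhedral region with $n$ vertices can be triangulated with $O(n^2)$ tetrahedra [4], and Chazelle [6] showed that this is tight. Chazelle and Palios [7] refined the bound to $O(n+r^2)$ for polytopes with $r$ reflex edges. The refinement does not help between convex polytopes, where every edge of an obstacle is reflex. Recent bounds for vertical decompositions [1] are also at least quadratic in $n$.

Convexity of the obstacles does help. For the region between two convex polytopes, Bern [2] obtained $O(n\log n)$ tetrahedra, and Chazelle and Shouraboura [8] obtained $O(n)$. For $k$ polytopes, Chazelle's arrangement of two families of long thin bodies gives a lower bound of $\Omega(k^2)$, and $\Omega(n)$ is trivial. Bern's chapter in the *Handbook* [3] asks whether the region between $k$ convex polytopes can always be triangulated with $O(n+k^2)$ tetrahedra. To our knowledge, the question has remained open.

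We show that it cannot. Our instances have $n=O(k^2)$ vertices, and every cover has $\Omega(k^2\log k)$ tetrahedra (Corollary 8). The result is unchanged if "between" means inside the convex hull of the polytopes.

### 1.2 Vertical prisms

A *vertical prism* is a set $C\times[z_1,z_2]$, where $C$ is a convex polygon. We call $z_1$ and $z_2$ its *heights*. Our lower bound uses only vertical prisms, and for this class we determine the answer. With $m$ distinct heights, $O(n+km\log m)$ tetrahedra suffice (Theorem 2). This is optimal for $2\le m\le k$ and $n\ge km$ (Corollary 9). Treating each horizontal slab separately would give $O(nm)$.

### 1.3 Arbitrary polytopes

One can enclose the polytopes in disjoint convex polytopes with $O(k)$ facets each, apply [8] inside the enclosures, and apply the quadratic bound outside. This gives a dissection of size $O(n+k^4)$, and we know of no better earlier bound of the form $O(n+f(k))$. We improve it to $O(n+k^3\log k)$ (Theorem 11). We do not close the remaining gap between $k^2\log k$ and $k^3\log k$ for arbitrary polytopes.

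### 1.4 Techniques

Our upper bound for prisms uses the *colored randomized incremental construction* of Chan, He, and Nekrich [5], a variant of the method of Clarkson and Shor [9] that permutes color classes rather than single objects. They show that a three-dimensional convex hull changes $O(n)$ times in expectation when whole classes are inserted in random order. If each class is inserted point by point, also in random order, a harmonic factor appears, and they prove that it is unavoidable for that process. They also measure a cell by the number of *colors* in conflict with it.

In Section 2, the colors are horizontal slabs. Each slab contributes a class of tangent lines to each prism. Inserting the classes in random order surrounds the prism with a hierarchy of triangles, akin to a Dobkin–Kirkpatrick hierarchy [10] or a treap [13]. A triangle must be interrupted only in the slabs whose colors conflict with it, and the average number of such colors is a harmonic sum.

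In Section 3, we lay out a random order of color classes along the $z$-axis. Each class becomes one convex plate that nearly touches every member of a family of long rods. The harmonic factor then becomes a property of the free space itself.

The random order of classes in this proof resembles that of [5]. The use of two families of bodies goes back to Chazelle [6]. The count over scales is modeled on Wilber's lower bound for binary search trees [15], and the correspondence between tree rotations and tetrahedra is due to Sleator, Tarjan, and Thurston [14]. Our proof is a direct visibility argument and does not invoke these results.

Section 4 combines the backwards analysis used in [5, Lemma 2] with triangulations of low stabbing number [12].

## 2 Vertical Prisms: Upper Bound

### 2.1 A combinatorial lemma on colored randomized incremental construction

Fix a convex polygon $C$, and let $U_0$ be the set of the four axis directions. For a finite set $U$ of directions, let $C[U]$ be the intersection of the halfplanes that support $C$ and have outer normals in $U\cup U_0$. Thus $C[\emptyset]$ is the bounding rectangle of $C$.

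Let $U_1,\dots,U_m$ be finite sets of directions, the *color classes*. Write $U=\bigcup_{c=1}^m U_c$ and $N=\sum_{c=1}^m|U_c|$. Starting from $U_0$, we insert the classes one after another. Within a class, we insert the directions in any order and skip those already present.

When a direction $u$ is inserted, it lies in an open arc $\gamma(u)$ between two consecutive directions already present. Its supporting line cuts a triangle $\tau(u)$, possibly degenerate, off the current polygon. This triangle is bounded by the supporting lines for $u$ and for the two ends of $\gamma(u)$.

A color $c$ *conflicts* with $u$ if $U_c$ meets $\gamma(u)$. Let $W_c$ be the set of inserted directions with which $c$ conflicts.

**Lemma 1.**

*(a) For every order and every color $c$, we have $C[W_c]\subseteq C[U_c]$. Moreover, $C[W_c]$ is tiled by $C[U]$ and the triangles $\tau(u)$ with $u\notin W_c$.*

*(b) If the classes are inserted in a uniformly random order, then $\mathbb E\big[\sum_c|W_c|\big]\le N(1+2\ln m)$.*

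*Proof.* (a) Since $u\in\gamma(u)$, we have $U_c\subseteq W_c\cup U_0$. This proves the inclusion.

Let $u\in W_c$, and let $v\notin U_0$ be an end of $\gamma(u)$. Then $v$ was inserted before $u$, at a time when $\gamma(u)$ contained no direction. Hence $\gamma(u)\subseteq\gamma(v)$, and so $v\in W_c$.

It follows that if we insert only the directions of $W_c$, in the same order, each has the same arc as before and cuts off the same triangle. So $C[\emptyset]$ is tiled by $C[W_c]$ and the triangles $\tau(u)$ with $u\in W_c$. It is also tiled by $C[U]$ and all the triangles. Comparing the two tilings proves (a).

(b) There are at most $N$ conflicts between a direction and a class that contains it. To count the others, fix a color $c$ and a direction $u\in U_c$. Move counterclockwise from $u$, excluding $u$ itself. List the colors other than $c$ in the order in which they are first met, breaking ties arbitrarily.

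Suppose that $u$ is inserted as part of class $c$, and that the $j$-th listed color meets the counterclockwise part of $\gamma(u)$. Then each of the first $j$ listed colors meets that part. The arc contains no direction inserted before $u$, so $c$ precedes all these $j$ colors. This has probability $1/(j+1)$.

The clockwise part is symmetric. The pair $(u,c)$ therefore accounts for at most $2\sum_{j=1}^{m-1}1/(j+1)\le2\ln m$ further conflicts in expectation, and there are $N$ such pairs. ∎

### 2.2 The dissection

We use a theorem of Edelsbrunner, Robison, and Shen [11]: any $k$ disjoint compact convex sets in the plane can be enclosed, one each, in convex polygons that have disjoint interiors and $O(k)$ edges in total.

Let the prisms have cross-sections $C_1,\dots,C_k$, and let $n_i$ be the number of vertices of $C_i$. The $m$ distinct heights divide the box into $m+1$ horizontal slabs. A prism is *present* in a slab if it spans the slab. The cross-sections of the prisms present in one slab are disjoint.

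**Colors.** For each slab $c$, apply [11] to the prisms present in $c$. Let $U_{i,c}$ be the set of outer normals of the polygon enclosing $C_i$. The polygons $C_i[U_{i,c}]$ have disjoint interiors, and $\sum_i|U_{i,c}|=O(k)$.

For each prism $i$, apply Lemma 1 to the classes $U_{i,c}$, where $c$ ranges over the slabs in which $i$ is present. Let $U^{(i)}$ be the union of these classes. We obtain triangles $\tau_i(u)$ and sets $W_{i,c}$. By Lemma 1(b), the orders can be chosen so that
$$
w:=\sum_{i,c}|W_{i,c}|=O(km\log m).
$$

**Pieces.** We use three kinds of triangular prisms.

1. For each $i$, divide the region between $C_i$ and $C_i[U^{(i)}]$ into $O(n_i+|U^{(i)}|)$ triangles. Extrude them over the full height of prism $i$. This gives $O(n+km)$ pieces in total.
2. For each triangle $\tau_i(u)$, consider the slabs $c$ in which $i$ is present and $u\notin W_{i,c}$. Extrude the triangle over each maximal run of consecutive such slabs. The number of runs is at most one more than the number of colors that conflict with $u$. This gives $O(km+w)$ pieces.
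3. For each slab $c$, the polygons $C_i[W_{i,c}]$ have disjoint interiors, by Lemma 1(a). They have $O(k+\sum_i|W_{i,c}|)$ edges in total. Divide the rest of the cross-section of the box into proportionally many triangles, and extrude them over the slab. This gives $O(km+w)$ pieces.

Within slab $c$, Lemma 1(a) shows that the pieces of the first two kinds tile the regions between $C_i$ and $C_i[W_{i,c}]$. The pieces of the third kind tile the rest of the free space. Each piece splits into three tetrahedra, which proves:

**Theorem 2.** *The free space among $k$ disjoint vertical prisms with $n$ vertices and $m$ distinct heights has a dissection into $O(n+km\log m)$ tetrahedra. In particular, $O(n+k^2\log k)$ tetrahedra suffice.*

## 3 The Lower Bound

We now show that the harmonic factor cannot be removed by any method. For each of $\Theta(\log m)$ scales, we place witness points in the free space, in such a way that a tetrahedron can contain only $O(1)$ of them.

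### 3.1 The construction

Let $r\ge1$, and let $m=2^L$ with $L\ge10$. We write $(X,Y,z)$ for the global coordinates. For each $a\in\{1,\dots,r\}$, define *local coordinates*
$$
x=X-5ma,\qquad y=Y+X^2-x^2 .
$$
This change of coordinates is affine, because $X^2-x^2$ is linear in $X$. In every local system,
$$
y+x^2=Y+X^2. \tag{1}
$$
The *window* $A_a$ is the set $0\le x\le m$, $|y|\le m^2$, in the local coordinates for $a$.

**Rods.** In the same coordinates, let $C_a$ be the convex hull of the points $(i,i^2)$ for $i=0,\dots,m$ and the point $(0,m^2)$. *Rod $a$* is the prism $C_a\times[0,m+1]$. Note that
$$
\{(x,y): 0<x<m,\ x^2+\tfrac14<y<m^2\}\ \subseteq\ \operatorname{int}C_a\ \subseteq\ \{(x,y):y>x^2\}. \tag{2}
$$

**Plates.** For each color $i\in\{1,\dots,m\}$, let $G_{a,i}$ be the halfplane
$$
y\le 2ix-i^2-1
$$
in the local coordinates for $a$. It is obtained by shifting the tangent to the parabola at $x=i$ away from $C_a$, so it is disjoint from $C_a$. The class of color $i$ consists of the $r$ halfplanes $G_{1,i},\dots,G_{r,i}$.

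Let $B$ be a rectangle that contains all windows in its interior. Let $\pi$ be a uniformly random permutation of $\{1,\dots,m\}$. *Plate $i$* is the prism
$$
\Big(B\cap\bigcap_{a=1}^rG_{a,i}\Big)\times\big[\pi(i)-\tfrac14,\ \pi(i)+\tfrac14\big].
$$

Different rods have disjoint $X$-ranges, and different plates have disjoint $z$-ranges. Plate $i$ misses rod $a$ because $G_{a,i}$ misses $C_a$. We therefore have $r+m$ disjoint vertical prisms, with $O(rm)$ vertices and $2m+2$ distinct heights. Enclose them in any box.

**Lemma 3.** *If $b\ne a$, then $A_a$ lies in the interior of $G_{b,i}$ for every $i$.*

*Proof.* Take a point of $A_a$, and let $(x',y')$ be its local coordinates for $b$. Then $|x'|\ge4m$, and (1) gives $y'+x'^2\le2m^2$. Hence
$$
2ix'-i^2-1-y'\ \ge\ (x'+i)^2-2i^2-1-2m^2\ \ge\ 9m^2-4m^2-1\ >\ 0 .\qquad∎
$$

### 3.2 One rod

Fix a rod $a$ and use its local coordinates. A *scale* is a power of two $s$ with $64\le s\le m/16$. There are $L-9$ scales. For a scale $s$, put $d=m/s$. The *witnesses* of scale $s$ are the points
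$$
\big(x,\ x^2-4s^2,\ t+\tfrac12\big),
$$
where $x$ is a multiple of $8s$ in $(0,m)$, and $t$ is an odd multiple of $32d$ in $(0,m)$.

Every witness projects into $A_a$ and has $1<z<m$. It lies in the free space: it is outside rod $a$ by (2), outside the other rods by its $X$-coordinate, and outside the plates by its $z$-coordinate.

The witness is *good* if both of the following hold:

- some color $i\in\{x+1,\dots,x+s\}$ has $\pi(i)\in\{t+1,\dots,t+d\}$;
- some color $i\in\{x+1,\dots,x+s\}$ has $\pi(i)\in\{t-d+1,\dots,t\}$.

All these sets are contained in $\{1,\dots,m\}$. Goodness depends on $\pi$ and $(s,x,t)$, but not on the rod.

**Lemma 4.** *For some permutation $\pi$, every rod has at least $m(L-9)/2^{12}$ good witnesses.*

*Proof.* At scale $s$, there are $m/(8s)-1\ge m/(16s)$ choices of $x$ and $s/64$ choices of $t$. So each scale has at least $m/2^{10}$ witnesses.

The probability that $s$ given colors all avoid $d$ given positions is at most $(1-d/m)^s=(1-1/s)^s\le1/e$. A witness is therefore good with probability at least $1-2/e>1/4$. Sum over the scales, and choose a permutation that attains at least the expectation. ∎

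Fix this permutation from now on.

**Lemma 5.** *The segment between two distinct good witnesses of the same rod meets the interior of that rod or of a plate.*

*Proof.* Let $p$ and $p'$ be the witnesses, with parameters $(s,x,t)$ and $(s',x',t')$, where $s'\le s$. Put $d=m/s$.

*Case 1: $|x-x'|\ge6s$.* The midpoint $(\bar x,\bar y,\bar z)$ of $pp'$ satisfies
$$
\bar y-\bar x^2=\frac{(x-x')^2}{4}-\frac{4s^2+4s'^2}{2}\ \ge\ 5s^2\ >\ \tfrac14 .
$$
Also $0<\bar x<m$, $\bar y<m^2$, and $1<\bar z<m$. By (2), the midpoint is interior to the rod.

*Case 2: $|x-x'|<6s$.* We first check that $|t-t'|\ge32d$.

- If $s'=s$, then $x$ and $x'$ are multiples of $8s$, so $x=x'$. Hence $t$ and $t'$ are distinct multiples of $32d$.
- If $s'<s$, then $t'$ is a multiple of $64d$, whereas $t$ is an odd multiple of $32d$.

Since $p$ is good, there is a color $i\in\{x+1,\dots,x+s\}$ whose height $\pi(i)$ is at distance less than $d$ from the height of $p$, on the side toward $p'$. The segment thus reaches height $\pi(i)$ at a point $q=(1-\lambda)p+\lambda p'$ with $0<\lambda<1/32$.

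Consider the affine function $g(\xi,\eta,\zeta)=2i\xi-i^2-\eta$. We have
$$
g(p)=4s^2-(x-i)^2\ge3s^2,\qquad g(p')=4s'^2-(x'-i)^2\ge-49s^2 .
$$
Therefore
$$
g(q)\ \ge\ \tfrac{31}{32}\cdot3s^2-\tfrac1{32}\cdot49s^2\ =\ \tfrac{11}{8}s^2\ >\ 1 .
$$
So the projection of $q$ is interior to $G_{a,i}$. It also lies in the convex set $A_a$. It is therefore interior to $B$ and, by Lemma 3, to every other $G_{b,i}$. Since $q$ has height $\pi(i)$, it is interior to plate $i$. ∎

### 3.3 Many rods

Witnesses of different rods may see each other. However, a single tetrahedron can reach only a few rods.

**Lemma 6.** *A tetrahedron contained in the free space contains witnesses of at most $14$ rods.*

*Proof.* Assume that the tetrahedron contains a witness. Clip it to $1\le z\le m$, and project it to the $XY$-plane. The clipped body has at most six facets, and hence at most eight vertices. Its projection $K$ is a convex polygon with at most eight vertices, and $K$ avoids the interior of every $C_a$.

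Let $F(X)$ be the largest $Y$ with $(X,Y)\in K$. The function $F$ has at most seven linear pieces. Put $f(X)=F(X)+X^2$.

Consider a witness of rod $a$ in the tetrahedron, with global abscissa $X$ and local abscissa $x$. Its projection lies in $K$, so (1) gives $f(X)\ge2x^2-4s^2\ge-m^2$. Since $x$ is an integer in $(0,m)$, the points $(x,x^2+\varepsilon)$ are interior to $C_a$ for all small $\varepsilon>0$. By convexity, $K$ contains no point $(x,y)$ with $y>x^2$. Hence $f(X)\le2x^2\le2m^2$.

Suppose that one linear piece of $F$ covers the abscissae $X_1<X_2<X_3$ of such witnesses from three different rods. Consecutive abscissae differ by at least $4m$. On this piece, $f$ is $X^2$ plus a linear function, so
$$
f(X_2)\le\max\{f(X_1),f(X_3)\}-(X_2-X_1)(X_3-X_2)\le2m^2-16m^2<-m^2 .
$$
This is a contradiction. Each of the seven pieces therefore accounts for at most two rods. ∎

By Lemmas 5 and 6, a tetrahedron in the free space contains at most $14$ good witnesses. Together with Lemma 4, this gives:

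**Theorem 7.** *For every $r\ge1$ and $m=2^L$ with $L\ge10$, there are $r+m$ disjoint vertical prisms, with $O(rm)$ vertices and $2m+2$ distinct heights, such that every cover of the free space has at least $rm(L-9)/2^{16}$ tetrahedra.*

Take $m$ to be the largest power of two not exceeding $k/2$, and put $r=k-m$.

**Corollary 8.** *For every sufficiently large $k$, there are $k$ disjoint convex polytopes with $n=O(k^2)$ vertices whose free space cannot be covered by fewer than $\Omega(k^2\log k)$ tetrahedra. In particular, $O(n+k^2)$ tetrahedra do not always suffice to triangulate it.*

**Corollary 9.** *Let $2\le m\le k$ and $n\ge km$. For $k$ disjoint vertical prisms with $O(n)$ vertices and at most $m$ distinct heights, the worst-case size of a smallest dissection is $\Theta(n+km\log m)$.*

*Proof.* The upper bound is Theorem 2.

An instance with a prism that has $n$ facets needs $\Omega(n)$ tetrahedra. Indeed, each of these facets must overlap a facet of some tetrahedron, and each facet of a tetrahedron lies in one plane. This proves the lower bound when $m$ is bounded by a constant.

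For larger $m$, also apply Theorem 7, with the largest power of two $m'$ satisfying $2m'+2\le m$, and with $r=k-m'$. Take the worse of the two instances. ∎

**Remarks.**

1. The proof uses only that the tetrahedra cover the witnesses and avoid the interiors of the prisms. To obtain the same bound inside the convex hull of the polytopes, add four small distant tetrahedra whose convex hull contains the construction.
2. The permutation can be made explicit. Let $\pi(i)-1$ be the reversal of the $L$-bit representation of $i-1$. If $x$ is a multiple of $s$, the colors $x+1,\dots,x+s$ then occupy a full residue class modulo $d$. So every witness is good.
3. A convex polytope with $v$ vertices splits into $O(v)$ tetrahedra. Hence Theorem 7 also bounds the total number of vertices in any cover by convex polytopes.

## 4 Arbitrary Polytopes: Upper Bound

Let the polytopes be $P_1,\dots,P_k$. Using a strictly separating plane for each pair, enclose each $P_i$ in the interior of a convex polytope $Q_i$ with $O(k)$ facets. We choose the $Q_i$ to be disjoint and interior to the box. These conditions are open, so we may perturb the $Q_i$ into general position.

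### 4.1 Inside the enclosures

One could invoke [8] here. The following weaker bound suffices. Its proof follows that of [5, Lemma 2]: one class is already present, and a second class is inserted in random order.

**Lemma 10.** *Let $P\subset\operatorname{int}Q$ be convex polytopes with $f$ and $q$ facets, respectively. The region between them has a dissection into $O(f+q\log q)$ tetrahedra.*

*Proof.* Start with $Q$, and intersect it with the $f$ halfspaces defining $P$, in random order. Each step removes a convex cap and creates one facet.

After $j$ steps, the polytope has $O(q+j)$ edges. Conditioned on the set of the first $j$ halfspaces, each is equally likely to have come last. The new facet therefore has $O((q+j)/j)$ vertices in expectation.

Every vertex of a cap is either a vertex of the new facet or a vertex destroyed in that step. A destroyed vertex is a vertex of $Q$ or of an earlier new facet, and it is destroyed only once. So the expected total number of vertices of the caps is
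$$
O\Big(q+\sum_{j=1}^f\frac{q+j}{j}\Big)=O(f+q\log f)=O(f+q\log q).
$$
The last step uses $q\ln(f/q)\le f$. Splitting each cap into tetrahedra finishes the proof. ∎

Summed over all $i$, this costs $O(n+k^2\log k)$ tetrahedra.

### 4.2 Outside the enclosures

We use a theorem of Hershberger and Suri [12]: a simple polygon with $v$ vertices has a Steiner triangulation with $O(v)$ triangles such that every segment inside the polygon crosses $O(\log v)$ triangles.

Regard the bottom and top of the box as two further bodies $Q_0$ and $Q_{k+1}$. Let $S_i$ be the *shadow* of $Q_i$, that is, its projection to the $xy$-plane. If two shadows overlap, a nonvertical plane separates the two bodies. One body then lies above the other over their entire common shadow.

A *gap* is a maximal vertical segment in the box that avoids all the bodies. Let $R_{ij}$ be the closure of the projection of the gaps that run from $Q_i$ up to $Q_j$. Up to its boundary, $R_{ij}$ is $S_i\cap S_j$ minus the shadows of the bodies that lie above $Q_i$ and below $Q_j$.

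**Cutting into simple polygons.** Cut every $R_{ij}$ along the $2k$ lines parallel to the $y$-axis that pass through the leftmost and rightmost vertices of $S_1,\dots,S_k$. The resulting connected *parts* are simple polygons. A hole is impossible, because its leftmost point would be the leftmost vertex of a shadow, and these vertices lie on the cutting lines.

A vertex of a part is one of the following:

- a vertex of a shadow;
- a crossing of two shadow boundaries;
- a crossing of a shadow boundary with a cutting line.

Two convex polygons with $O(k)$ edges cross $O(k)$ times, so there are $O(k^3)$ such points. Each is a vertex of $O(1)$ parts, since only the gaps next to the one or two bodies involved change there. Applying [12] to all parts gives $O(k^3)$ triangles.

**Lifting.** Let $T$ be a triangle in $R_{ij}$. Split the gaps over $T$ by a plane that separates $Q_i$ from $Q_j$. Let $e_T$ be the number of edges on the upper side of $Q_i$ or the lower side of $Q_j$ whose projections cross the interior of $T$.

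The projected edges of $Q_i$ divide $T$ into convex polygons with $O(1+e_T)$ vertices in total. Over each polygon, the space between $Q_i$ and the separating plane is a convex polytope with twice as many vertices. The space between the plane and $Q_j$ is handled in the same way. The gaps over $T$ thus split into $O(1+e_T)$ tetrahedra.

It remains to bound $\sum_Te_T$. Consider an edge on the upper side of $Q_i$ that does not project to the boundary of $S_i$. Its projection crosses each shadow boundary at most twice and each cutting line at most once. These crossings divide it into $O(k)$ segments. Along each segment, the gap above the edge ends on one fixed body $Q_j$, and the segment stays within one part of $R_{ij}$. It therefore crosses $O(\log k)$ triangles of that part.

Edges on the lower sides are symmetric, and there are $O(k^2)$ edges in all. Hence $\sum_Te_T=O(k^3\log k)$. Together with Lemma 10, this proves:

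**Theorem 11.** *The free space among $k$ disjoint convex polytopes with $n$ vertices in total has a dissection into $O(n+k^3\log k)$ tetrahedra.*

## References

[1] P. K. Agarwal, E. Ezra, and M. Sharir. Vertical decomposition in 3D and 4D with applications to line nearest-neighbor searching in 3D. arXiv:2311.01597, 2023.

[2] M. Bern. Compatible tetrahedralizations. In *Proc. 9th Symposium on Computational Geometry*, 1993.

[3] M. Bern. Triangulations and mesh generation. In J. E. Goodman and J. O'Rourke, editors, *Handbook of Discrete and Computational Geometry*, 2nd edition. CRC Press, 2004.

[4] M. Bern and D. Eppstein. Mesh generation and optimal triangulation. In *Computing in Euclidean Geometry*. World Scientific, 1992.

[5] T. M. Chan, Q. He, and Y. Nekrich. Further results on colored range searching. In *Proc. 36th Symposium on Computational Geometry*, 2020. arXiv:2003.11604.

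[6] B. Chazelle. Convex partitions of polyhedra: a lower bound and worst-case optimal algorithm. *SIAM J. Comput.* 13, 1984.

[7] B. Chazelle and L. Palios. Triangulating a nonconvex polytope. *Discrete Comput. Geom.* 5, 1990.

[8] B. Chazelle and N. Shouraboura. Bounds on the size of tetrahedralizations. *Discrete Comput. Geom.* 14, 1995.

[9] K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4, 1989.

[10] D. P. Dobkin and D. G. Kirkpatrick. A linear algorithm for determining the separation of convex polyhedra. *J. Algorithms* 6, 1985.

[11] H. Edelsbrunner, A. D. Robison, and X.-J. Shen. Covering convex sets with non-overlapping polygons. *Discrete Math.* 81, 1990.

[12] J. Hershberger and S. Suri. A pedestrian approach to ray shooting: shoot a ray, take a walk. *J. Algorithms* 18, 1995.

[13] R. Seidel and C. R. Aragon. Randomized search trees. *Algorithmica* 16, 1996.

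[14] D. D. Sleator, R. E. Tarjan, and W. P. Thurston. Rotation distance, triangulations, and hyperbolic geometry. *J. Amer. Math. Soc.* 1, 1988.

[15] R. Wilber. Lower bounds for accessing binary search trees with rotations. *SIAM J. Comput.* 18, 1989.
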